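\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}

\title{Inversion Sequences Avoiding 021, Without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corteel, Martinez, Savage and Weselcouch proved that the inversion sequences avoiding 021 are counted by the large Schr\"oder numbers, and that their ascents are distributed like the black nodes in a family of black/white binary trees. We give short proofs of both theorems. Each proof records one number for every value and one bit for every position, and the condition $e_i<i$ becomes a ballot condition on this record. No recursive decomposition or generating function is needed. The same argument gives the direct proof of the symmetry of ascents that those authors asked for, and a product formula for the joint distribution of ascents and descents.
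\end{abstract}

\section{Overview}

An \emph{inversion sequence} of length $n$ is a list of integers $e=(e_1,\ldots,e_n)$ with $0\le e_i<i$. It \emph{avoids} 021 if there are no $i<j<k$ with $e_i<e_k<e_j$, and $\I_n(021)$ denotes the set of those that avoid it. An index $i$ is an \emph{ascent} if $e_i<e_{i+1}$ and a \emph{descent} if $e_i>e_{i+1}$. We write $\asc(e)$ and $\des(e)$ for their numbers.

The study of patterns in inversion sequences was begun by Corteel, Martinez, Savage and Weselcouch \cite{CMSW} and, independently, by Mansour and Shattuck \cite{MS}. Of the patterns in \cite{CMSW}, the one studied in depth is 021, and it is the only one we treat. It is related there to two families. A \emph{Schr\"oder $m$-path} goes from $(0,0)$ to $(2m,0)$ by steps $U=(1,1)$, $D=(1,-1)$ and $F=(2,0)$, always at nonnegative height. The set $\TT_m$ consists of the binary trees with $m$ nodes, each colored black or white, in which every right child differs in color from its parent. The principal results on 021 are the following.

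\begin{theorem}[{\cite[Theorem 2]{CMSW}, \cite{MS}}]\label{thm:paths}
For $n\ge1$, there are as many sequences in $\I_n(021)$ as there are Schr\"oder $(n-1)$-paths.
\end{theorem}

\begin{theorem}[{\cite[Theorem 15]{CMSW}}]\label{thm:trees}
For $n\ge1$ and $k\ge0$, there are as many sequences in $\I_n(021)$ with $k$ ascents as there are trees in $\TT_{n-1}$ with $k$ black nodes.
\end{theorem}

Theorem \ref{thm:trees} is the harder of the two and is our main concern. Since the two colors can be exchanged, it implies that the distribution of ascents is symmetric. The proof in \cite{CMSW} cuts a sequence at two specially chosen positions, shifts and pads the pieces, and recurses on them. One must then check that the pieces are inversion sequences, that the map is invertible, and, by an induction with several cases, that ascents become black nodes. Lin and Kim \cite{LK} found a second proof. They decompose two-colored Dyck paths, obtain a system of three functional equations, and reduce it to the cubic equation that Fu, Lin and Zeng \cite{FLZ} had derived for the trees.

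Our proof reads the tree directly from the sequence. We collapse each run of equal entries to a single entry, and cut the result in front of the first occurrence of each positive value. The piece belonging to $v$ is $v0v0\cdots$, which we read as black, white, black, white, and so on. We put one more white node in front of it if $e_v=e_{v+1}$. These words are the right chains of the tree. The new step is to pair the \emph{value} $v$ with the \emph{position} $v$ in this way. After that, there is only one inequality to check.

The other ingredients are known. Cutting at first occurrences is the block decomposition of \cite[Section 4.1]{CMSW}, and ascents are identified with runs of positive entries in \cite{LK}. The description of the trees by alternating right chains is in \cite{FLZ}. Listing those chains is a form of the classical \L ukasiewicz encoding \cite[Section 5.3]{EC2}. For weakly increasing sequences, our record is the familiar description of a Dyck path by the coordinates of its turns. Everything needed for Theorems \ref{thm:paths} and \ref{thm:trees} is proved below.

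In Section 2 we prove Theorem \ref{thm:paths} with a one-line formula for the {\bf Schr\"oder path}. In Section 3 we prove Theorem \ref{thm:trees} on {\bf black/white trees}. The two proofs share only Observation \ref{obs}. Section 4 contains consequences, among them an {\bf involution} that explains the symmetry and a {\bf product formula}. Throughout, $[m]=\{1,\ldots,m\}$.

\section{Counting values: the large Schr\"oder numbers}

It is convenient to drop the condition $e_i<i$ at first and to impose it at the end. Let $\J_n$ be the set of $e\in\{0,1,\ldots,n-1\}^n$ such that $e_1=0$ and the positive entries of $e$ weakly increase. The following restates \cite[Observation 2]{CMSW}.

\begin{observation}\label{obs}
$\I_n(021)$ is the set of $e\in\J_n$ that satisfy, for every $v\in[n-1]$,
\begin{equation}\label{eq:bound}
e_1,e_2,\ldots,e_{v+1}\le v .
\end{equation}
\end{observation}

\begin{proof}
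Given $e_1=0$, the conditions \eqref{eq:bound} say that $e_i<i$ for all $i$. An occurrence of 021 ends with two decreasing positive entries, and any two such entries form a 021 with $e_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
For $e\in\J_n$ and $v\in[n-1]$, let $m_v$ be the number of entries equal to $v$. Let $X_v=F$ if $e_{v+1}=0$, and $X_v=D$ otherwise. Set
\[
P(e)=U^{m_1}X_1\;U^{m_2}X_2\;\cdots\;U^{m_{n-1}}X_{n-1}.
\]
To choose $e\in\J_n$ is to choose the set of positions of its positive entries, together with a multiset of equally many values from $[n-1]$. So $P$ is a bijection from $\J_n$ to the words that have $n-1$ letters from $\{D,F\}$, have as many $U$'s as $D$'s, and do not end in $U$. The Schr\"oder $(n-1)$-paths are the words of this kind whose height after each $X_v$ is nonnegative. That height is
\[
\#\{\text{positive entries of $e$ that are at most $v$}\}-\#\{\text{positive entries among }e_1,\ldots,e_{v+1}\}.
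\]
Because the positive entries weakly increase, it is nonnegative exactly when \eqref{eq:bound} holds.
\end{proof}

For example, $P(0,1,0,0,1,3,3,0,8,8)=UUD\;F\;UUF\;D\;D\;D\;F\;UUD\;D$. Two statistics are visible in the definition of $P$.

\begin{corollary}
If $e\in\I_n(021)$ has $z$ zeros and $k$ distinct values, then $P(e)$ has $z-1$ flat steps and $k-1$ maximal strings of up steps.
\end{corollary}

The first statement gives \cite[Theorem 4]{CMSW}. The second gives \cite[Conjecture 2]{CMSW}, which was settled in \cite{LK}. Both of those proofs use generating functions.

\section{Counting runs: ascents and black/white trees}

A word on the letters $B$ and $W$ is \emph{alternating} if no two adjacent letters are equal. Every alternating word, the empty one included, can be written in exactly one way as
\begin{equation}\label{eq:word}
W^{p}\,\underbrace{BWBW\cdots}_{b\text{ letters}}\qquad\text{with } p\in\{0,1\},\ b\ge0 .
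\end{equation}
A \emph{code} is a list $(w_1,\ldots,w_{n-1})$ of alternating words, of total length $n-1$, such that for every $v\in[n-1]$,
\begin{equation}\label{eq:ballot}
|w_1|+\cdots+|w_v|\ge v .
\end{equation}
Theorem \ref{thm:trees} is the combination of the next two propositions. Both are trivial for $n=1$, so in the proofs we take $n\ge2$.

\subsection{From sequences to codes}

\begin{proposition}\label{prop:seq}
There is a bijection from $\I_n(021)$ to codes under which $\asc(e)$ is the number of $B$'s.
\end{proposition}

\begin{proof}
Let $e\in\J_n$. A \emph{run} of $e$ is a maximal string of consecutive equal entries. Collapse each run to one letter, and cut the resulting word $\bar e$ in front of the first occurrence of each positive value. The piece that starts with $v$ contains only $v$'s and $0$'s, so
\begin{equation}\label{eq:runs}
\bar e=0\;\underbrace{1010\cdots}_{b_1}\;\underbrace{2020\cdots}_{b_2}\;\underbrace{3030\cdots}_{b_3}\;\cdots
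\end{equation}
for unique lengths $b_1,\ldots,b_{n-1}\ge0$. Put $p_v=1$ if $e_v=e_{v+1}$, and $p_v=0$ otherwise. Let $w_v$ be the word \eqref{eq:word} with $p=p_v$ and $b=b_v$.

The bits $p_v$ divide the positions into $1+\sum(1-p_v)$ intervals, the runs. Any choice of lengths $b_v$ gives a word \eqref{eq:runs} with $1+\sum b_v$ letters and no equal neighbors. Hence a choice of bits and lengths comes from a sequence in $\J_n$, necessarily unique, exactly when these two numbers agree, that is, when $\sum(p_v+b_v)=n-1$. So $e\mapsto(w_1,\ldots,w_{n-1})$ is a bijection from $\J_n$ to the lists of $n-1$ alternating words of total length $n-1$.

The entries $e_1,\ldots,e_{v+1}$ meet exactly the first $1+\sum_{u\le v}(1-p_u)$ runs. The longest prefix of $\bar e$ with no letter above $v$ has length $1+\sum_{u\le v}b_u$. Therefore \eqref{eq:bound} holds if and only if
\[
\sum_{u\le v}(1-p_u)\le\sum_{u\le v}b_u ,
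\]
and this is \eqref{eq:ballot}. By Observation \ref{obs}, the image of $\I_n(021)$ is the set of codes.

Finally, as the positive entries weakly increase, $i$ is an ascent exactly when a run of positive entries starts at position $i+1$. These runs are the positive letters in \eqref{eq:runs}, which are the $B$'s of the code.
\end{proof}

\subsection{From codes to trees}

This step is classical, and we include it for completeness. A \emph{right chain} of a binary tree starts at the root or at a left child and follows right edges as far as possible. The right chains partition the nodes, and the color condition says that each of them spells an alternating word.

\begin{proposition}\label{prop:tree}
There is a bijection from codes to $\TT_{n-1}$ under which the nonempty words become the right chains. In particular, the $B$'s become the black nodes.
\end{proposition}

\begin{proof}
At step $v=1,\ldots,n-1$, draw a right chain that spells $w_v$, from top to bottom. The first chain starts at the root. For $v\ge2$, mark the most recently drawn unmarked node, and start the chain as its left child (drawing nothing if $w_v$ is empty). After step $v$ there are $|w_1|+\cdots+|w_v|-(v-1)$ unmarked nodes, so \eqref{eq:ballot} says precisely that an unmarked node remains. Thus every code produces a tree in $\TT_{n-1}$.

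Conversely, to produce a given $T\in\TT_{n-1}$ we are forced at each step to copy the chain of $T$ that starts at the selected place. An unmarked node remains after each step $v\le n-1$. Otherwise the $v-1$ marked nodes would include the root and be closed under taking children, so they would be all $n-1$ nodes of $T$. Hence the copied words satisfy \eqref{eq:ballot}, and the case $v=n-1$ shows that all of $T$ is drawn.
\end{proof}

This completes the proof of Theorem \ref{thm:trees}. Figure \ref{fig} gives an example.

\begin{figure}[ht]
\centering
$\begin{array}{c|ccccccccc}
v&1&2&3&4&5&6&7&8&9\\ \hline
p_v&0&0&1&0&0&1&0&0&1\\
b_v&3&0&2&0&0&0&0&1&0\\
w_v&BWB&&WBW&&&W&&B&W
\end{array}$
\qquad
\begin{tikzpicture}[scale=.75,baseline=-1.1cm,
 bl/.style={circle,draw,fill=black,text=white,inner sep=1.5pt,font=\scriptsize},
 wh/.style={circle,draw,fill=white,inner sep=1.5pt,font=\scriptsize}]
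\node[bl] (n1) at (0,0) {1};
\node[wh] (n2) at (2,-.7) {2};
\node[bl] (n3) at (4,-1.4) {3};
\node[wh] (n4) at (1,-1.5) {4};
\node[bl] (n5) at (2,-2.2) {5};
\node[wh] (n6) at (3,-2.9) {6};
\node[wh] (n7) at (0,-2.3) {7};
\node[bl] (n8) at (-1,-.8) {8};
\node[wh] (n9) at (-2,-1.6) {9};
\draw (n1)--(n2)--(n3) (n2)--(n4)--(n5)--(n6) (n4)--(n7) (n1)--(n8)--(n9);
\end{tikzpicture}
\caption{The code and the tree of $e=(0,1,0,0,1,3,3,0,8,8)$, for which $\bar e=0\;101\;30\;8$ and $\asc(e)=4$. Nodes are numbered in the order in which they are drawn.}
\label{fig}
\end{figure}

\section{Revisiting the statistics}

\subsection{The symmetry of ascents: an involution}

A direct combinatorial proof of the symmetry is requested in \cite[Section 4.2]{CMSW}. Proposition \ref{prop:seq} supplies one that does not use trees. Write $b_v=2d_v+a_v$ with $a_v\in\{0,1\}$, so that
\[
w_v=W^{p_v}(BW)^{d_v}B^{a_v}.
\]
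The descents of $e$ correspond to the factors $v0$ in \eqref{eq:runs}. Hence
\begin{equation}\label{eq:stats}
\des(e)=\sum d_v,\qquad \asc(e)=\sum(d_v+a_v),\qquad n-1-\asc(e)=\sum(d_v+p_v).
\end{equation}
Whether a list is a code depends only on the lengths $|w_v|=p_v+2d_v+a_v$, which are symmetric in $p_v$ and $a_v$. This proves the following.

\begin{corollary}\label{cor:inv}
Exchanging $p_v$ and $a_v$ for every $v$ is an involution $e\mapsto e'$ of $\I_n(021)$ with $\asc(e')=n-1-\asc(e)$ and $\des(e')=\des(e)$.
\end{corollary}

For instance, the sequence in Figure \ref{fig} is exchanged with $(0,0,1,0,3,0,3,6,6,9)$. One can also make the exchange at a single $v$. On trees this recolors a right chain of odd length, which is the action used in \cite{FLZ} to prove $\gamma$-positivity.

\subsection{Ascents and descents: a product formula}

Here we use the cycle lemma \cite{DM}, \cite[Section 5.3]{EC2}: if $c_1,\ldots,c_n$ are nonnegative integers with sum $n-1$, then exactly one of the $n$ cyclic shifts of this list has its $v$th partial sum at least $v$ for all $v\in[n-1]$.

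\begin{corollary}
The number of $e\in\I_n(021)$ with $k$ ascents and $j$ descents is
\[
\frac1n\binom{n+j-1}{j}\binom{n}{k-j}\binom{n}{n-1-k-j}.
\]
\end{corollary}

\begin{proof}
The product of the three binomial coefficients counts the lists of $n$ triples $(d_v,a_v,p_v)$ with $\sum d_v=j$, $\sum a_v=k-j$ and $\sum p_v=n-1-k-j$. The corresponding words have total length $n-1$, so by the cycle lemma a fraction $1/n$ of the lists satisfy \eqref{eq:ballot} for all $v\in[n-1]$. In these lists $w_n$ is empty. By \eqref{eq:stats}, deleting it leaves exactly the codes of the sequences to be counted.
\end{proof}

For $j=0$ these are the Narayana numbers. For $n=5$ and $k=2$, the values $j=0,1,2$ give $20+25+3=48$, the middle coefficient of the polynomial $1+20t+48t^2+20t^3+t^4$ listed in \cite{FLZ}.

\subsection{Maximal entries: the leftmost branch}

Our bijection is not the one in \cite{CMSW}, but it also has the property proved in \cite[Theorem 16]{CMSW}.

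\begin{corollary}
For $e\in\I_n(021)$, the number of $v\in[n-1]$ with $e_{v+1}=v$ is the number of black nodes on the leftmost branch of the tree of $e$.
\end{corollary}

\begin{proof}
Call $v$ \emph{tight} if $|w_1|+\cdots+|w_{v-1}|=v-1$; then $w_v$ is nonempty by \eqref{eq:ballot}. We have $e_{v+1}=v$ exactly when one of $e_1,\ldots,e_{v+1}$ exceeds $v-1$. Counting runs as in Proposition \ref{prop:seq}, this means that $\sum_{u\le v}(1-p_u)>\sum_{u<v}b_u$, that is, $p_v+\sum_{u<v}|w_u|<v$. By \eqref{eq:ballot}, this holds exactly when $v$ is tight and $w_v$ starts with $B$.

In the construction of the tree, the oldest unmarked node is always the unique unmarked node on the leftmost branch. Indeed, this is true after step 1, and marking any other node adds nothing to that branch. The oldest unmarked node is marked at step $v\ge2$ exactly when it is the only one, that is, when $v$ is tight, and the top of the new chain then takes its place. So the leftmost branch consists of the first letters of the words $w_v$ with $v$ tight.
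\end{proof}

\section{Concluding remarks}

The two proofs follow the same plan. A sequence in $\J_n$ is a sorted supply of values, together with instructions for placing them. It is an inversion sequence when, for each $v$, the values up to $v$ last through position $v+1$. Measuring the supply in positive entries gives Schr\"oder paths, and measuring it in runs gives black/white trees.

Other classes of inversion sequences have the same distribution of ascents as $\I_n(021)$; see \cite[Section 3.2]{LK2}. Do they have encodings of this kind, in which the symmetry is again an exchange of two bits?

\begin{thebibliography}{9}

\bibitem{CMSW}
S.~Corteel, M.~A. Martinez, C.~D. Savage, and M.~Weselcouch.
Patterns in inversion sequences I.
\emph{Discrete Math. Theor. Comput. Sci.}, 18(2):\#2, 2016. arXiv:1510.05434.

\bibitem{DM}
A.~Dvoretzky and Th.~Motzkin.
A problem of arrangements.
\emph{Duke Math. J.}, 14:305--313, 1947.

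\bibitem{FLZ}
S.~Fu, Z.~Lin, and J.~Zeng.
On two unimodal descent polynomials.
\emph{Discrete Math.}, 341:2616--2626, 2018. arXiv:1507.05184.

\bibitem{LK}
Z.~Lin and D.~Kim.
A sextuple equidistribution arising in pattern avoidance.
\emph{J. Combin. Theory Ser. A}, 155:267--286, 2018. arXiv:1612.02964.

\bibitem{LK2}
Z.~Lin and D.~Kim.
Refined restricted inversion sequences. arXiv:1706.07208.

\bibitem{MS}
T.~Mansour and M.~Shattuck.
Pattern avoidance in inversion sequences.
\emph{Pure Math. Appl.}, 25(2):157--176, 2015.

\bibitem{EC2}
R.~P. Stanley.
\emph{Enumerative Combinatorics, Volume 2}.
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
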